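\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,shuffle}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TS}{T(\R^d)}
\newcommand{\TC}{T((\R^d))}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\Area}{\mathsf{Area}}
\newcommand{\la}{\overleftarrow{\mathsf{area}}}
\newcommand{\w}[1]{\mathtt{#1}}
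\newcommand{\Eu}{\mathsf{E}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Left-bracketed areas span all areas and all stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every iterated integral of a path is known to be a polynomial in its iterated signed areas. We determine what linear combinations of areas can do. First, we prove the conjecture of Diehl, Lyons, Preiß and Reizenstein that left-bracketed areas give a basis for all iterated areas, in every dimension. Second, we write the signature as an affine function of these areas. The coefficients are polynomials in the increment, of size at most exponential in the level, uniformly in the dimension. Third, for a continuous semimartingale with an exponential moment and no tree-like pieces, in an intrinsic parametrization, we find all random variables orthogonal to its areas. If its noise is nowhere one-dimensional, then the areas and the elementary stochastic integrals have the same closed span, and the process is a martingale exactly when its expected areas vanish at the final time. In particular, constants and left-bracketed areas span a dense subspace of $L^2$ of Wiener space in dimension at least two. In general, the expected areas vanish exactly when the process is a pursuit curve of a centred martingale.
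\end{abstract}

{\small\tableofcontents}

\section{Introduction}

If $V$ and $W$ are real paths starting at zero, then so is
\begin{align*}
  \Area(V,W)_t=\int_0^t V_s\,dW_s-\int_0^t W_s\,dV_s .
\end{align*}
Repeating this operation on the coordinates of a path $X:[0,T]\to\R^d$ with $X_0=0$ produces its \emph{areas of areas}. They are linear functions of the signature $S(X)_{0,T}$. The corresponding elements of the shuffle algebra $\TS$ span the space $\sA$ generated from the letters by the commutator $\area$ of the half-shuffle.

Building on work of Rocha \cite{Roc}, Diehl, Lyons, Preiß and Reizenstein proved that $\sA$ generates $\TS$ under the shuffle product \cite[Corollary 4.8]{DLPR}. A shorter proof is given in \cite{SDLPR}. The purpose was to obtain the signature in two stable stages, by measuring areas and then evaluating polynomials. That theorem allows areas with arbitrary bracketings, and arbitrary products of them. The simplest areas are the \emph{left-bracketed} ones,
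\begin{align*}
  \la(\w i_1\cdots\w i_n):=\area(\dots\area(\area(\w i_1,\w i_2),\w i_3),\dots,\w i_n),\qquad \la(\w i):=\w i,
\end{align*}
in which each new area is taken against a coordinate of the original path. This paper is about the following question.
\begin{center}
  \textit{How much can be obtained from linear combinations of left-bracketed areas?}
\end{center}

There are three answers. To begin with, one obtains all of $\sA$, as conjectured in \cite{DLPR}. Next, one obtains the whole signature if the coefficients may depend on the increment $X_T$. For instance, the square of the L\'evy area is
\begin{align*}
  \area(\w1,\w2)\shuffle\area(\w1,\w2)
  =\w1\shuffle\la(\w{122})-\w2\shuffle\la(\w{121})+\la(\w{1212})-\la(\w{1221}).
\end{align*}
Finally, for noisy random paths, constant coefficients are enough for approximation. The simplest case reads:
\begin{center}
  \textit{Every centred square-integrable function of a Brownian motion in $\R^d$, $d\ge2$,\\ is an $L^2$ limit of linear combinations of its left-bracketed areas.}
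\end{center}

After fixing notation we describe these results and their background in more detail. Section~\ref{sec:euler} solves a linear equation for two-forms with coefficients in $\TS$. Section~\ref{sec:left} deduces the conjecture, with bounds on the coefficients, and Section~\ref{sec:linear} recovers the signature. Section~\ref{sec:semi} computes the annihilator of the areas of a semimartingale. The consequences for computation, approximation and martingales are collected in Section~\ref{sec:applications}. Two auxiliary lemmas from stochastic calculus are proved in the appendix.

\subsection{Notation}

We follow \cite{DLPR}. The space $\TS$ consists of finite linear combinations of words in $\w1,\dots,\w d$, and $\TC$ of formal series. The empty word is $e$, concatenation is written as juxtaposition, and $T_n(\R^d)$ and $\sA_n$ are the parts of level $n$. The grouplike elements form the group $G\subset\TC$. They satisfy $\langle u\shuffle v,g\rangle=\langle u,g\rangle\langle v,g\rangle$. An element of $\TS$ that vanishes on the signatures of all piecewise linear paths is zero \cite[Lemma 5.2]{DLPR}.

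The half-shuffle is given by $u\succ(v\w i)=(u\shuffle v)\w i$, and $\area(u,v)=u\succ v-v\succ u$. We use two families of operators on $\TS$:
\begin{align*}
  x_i u:=\w i\shuffle u,\qquad\qquad \partial_i(u\w j):=\delta_{ij}u,\quad \partial_i e:=0 .
\end{align*}
The $x_i$ commute with each other, and we put $x_c:=x_{i_1}\cdots x_{i_k}$ for a word $c=\w i_1\cdots\w i_k$. The $\partial_i$ are derivations of the shuffle product and do not commute with each other. Directly from the definitions,
\begin{align}\label{eq:rules}
  \partial_ix_j=x_j\partial_i+\delta_{ij},\qquad
  \partial_i\,\area(u,v)=u\shuffle\partial_iv-v\shuffle\partial_iu .
\end{align}

A \textbf{$k$-form} is a family $\omega=(\omega_{i_1\dots i_k})$ of elements of $\TS$ that is alternating in its indices. It has level $m$ if all its entries do. Operators on $\TS$ act on forms entry by entry. A theorem of Dzhumadil'daev, Ismailov and Mashurov \cite[Theorem 2.1]{DIM}, quoted as \cite[Lemma 6.1]{DLPR}, says that for $n\ge2$
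\begin{align}\label{eq:DIM}
  \sA_n=\Big\{\sum_{i,j}F_{ij}\,\w{ij}\ :\ F\text{ a two-form of level }n-2\Big\}.
\end{align}
The form belonging to $\phi\in\sA_n$ is $F_{ij}=\partial_i\partial_j\phi$.

\subsection{Objectives}

\subsubsection{The left-bracketing conjecture}

In a Lie algebra, the Jacobi identity turns every bracket into left-bracketed ones. The area does not satisfy that identity. Its first relation beyond antisymmetry is the Tortkara identity, in degree four \cite{Dzh,Bre}. Conjecture~6.3 of \cite{DLPR} asserts that left bracketings nevertheless give a basis of $\sA$. This was known for $d=2$ \cite{DIM,Rei}.

Theorem~\ref{thm:basis} proves it for all $d$. In place of rewriting brackets, we solve the equation $\phi=\sum_l\area(\phi_l,\w l)$ for $\phi_l\in\sA$ in closed form. The solution is modelled on the homotopy operator in the Poincar\'e lemma.

\subsubsection{A linear and stable second stage}

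Theorem~\ref{thm:linear} writes each word of length $n$ as a combination of terms, each of which is one left-bracketed area shuffled with letters. The absolute values of the coefficients add up to at most $800^n$, whatever the dimension. By comparison, a left-bracketed area of $n$ distinct letters expands into $n!$ words with coefficients $\pm1$ \cite[Section 6]{DLPR}. The theorem contains the generation result of \cite{DLPR}, and it gives an error bound for the two-stage procedure proposed there.

\subsubsection{Areas of random paths}

Areas of a sufficiently integrable martingale have mean zero, both in continuous time and after linear interpolation from discrete time. It is asked in \cite[Section 5.2]{DLPR} which semimartingales share this property. Theorem~\ref{thm:annihilator} answers a more general question, by describing all random variables $Z$ that are orthogonal to every area. It assumes an exponential moment and a parametrization that can be read off from the signature. Every continuous semimartingale without tree-like pieces can be given such a parametrization.

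The case $Z=1$ answers the question of \cite{DLPR} for these processes (Corollaries~\ref{cor:martingale} and~\ref{cor:pursuit}). Letting $Z$ vary gives density theorems (Corollaries~\ref{cor:time}, \ref{cor:martingale} and~\ref{cor:wiener}). The usual approximation theorems for signatures rest on the fact that all linear functions of the signature form an algebra; see \cite{Lyo} for compact sets and \cite{BPS} for an $L^p$ version. That argument is not available for $\sA$, which is not closed under products.

Two ideas in the proof are borrowed. The passage from moments to unitary developments by analytic continuation is due to Chevyrev and Lyons \cite{CL}. The representation of a vector measure by curves, when its divergence is a measure, is due to Smirnov \cite{Smi}, and we adapt the proof by smoothing in \cite[Section 8.2]{AGS}.

\section{The Euler operator}
\label{sec:euler}

Put $\Eu:=\sum_ix_i\partial_i$. This operator removes the last letter of a word and shuffles it back in. Up to normalization it is the top-to-random shuffle, whose spectrum is well known \cite{DFP}. We need its description in terms of paths. If $g$ is grouplike with first level $g_1$, then
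\begin{align}\label{eq:Eg}
  \langle \Eu u,g\rangle=\sum_i\langle\w i,g\rangle\langle u,g\,\w i\rangle=\langle u,g\,g_1\rangle .
\end{align}

\begin{lemma}\label{lem:J}
  The operator $1+\Eu$ is invertible on each level. Its inverse $\J$ satisfies
  \begin{align*}
    \langle \J u,g\rangle=\int_0^1\big\langle u,\,g\exp(-sg_1)\big\rangle\,ds
  \end{align*}
  for all grouplike $g$, with real or complex coefficients.
\end{lemma}

\begin{proof}
  The grouplike element $g^s:=g\exp(-sg_1)$ has first level $(1-s)g_1$. By \eqref{eq:Eg},
  \begin{align*}
    \frac{d}{ds}\Big[(1-s)\langle u,g^s\rangle\Big]=-\big\langle(1+\Eu)u,g^s\big\rangle .
  \end{align*}
  Hence $\langle u,g\rangle=\int_0^1\langle(1+\Eu)u,g^s\rangle\,ds$. So $1+\Eu$ is injective, and therefore bijective on each level. Replace $u$ by $\J u$.
\end{proof}

Thus $\J$ averages along the straight line from the end of a path back to its start. On forms we define
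\begin{align*}
  (\dd\omega)_{i_0\dots i_k}:=\sum_{r=0}^k(-1)^r\partial_{i_r}\omega_{i_0\dots\widehat{i_r}\dots i_k},
  \qquad
  (\iota\omega)_{i_2\dots i_k}:=\sum_lx_l\,\omega_{l\,i_2\dots i_k}.
\end{align*}
In general $\dd^2\ne0$, because the $\partial_i$ do not commute. Cartan's formula does not need them to.

\begin{lemma}\label{lem:cartan}
  We have $\iota^2=0$ and $\Eu\iota=\iota(1+\Eu)$. On two-forms, $\iota\dd+\dd\iota=\Eu+2$.
\end{lemma}

\begin{proof}
  The first identity holds since the $x_i$ commute. The second follows from $\Eu x_l=x_l(1+\Eu)$, a consequence of \eqref{eq:rules}. For the third, add the two equations
  \begin{align*}
    (\iota\dd W)_{ij}&=\Eu W_{ij}-\sum_lx_l\big(\partial_iW_{lj}-\partial_jW_{li}\big),\\
    (\dd\iota W)_{ij}&=2W_{ij}+\sum_lx_l\big(\partial_iW_{lj}-\partial_jW_{li}\big).\qedhere
  \end{align*}
\end{proof}

\begin{proposition}\label{prop:W}
  Let $F$ be a two-form of level $m$. Then the two-form
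  \begin{align}\label{eq:W}
    W:=\J F+\iota\,\J\,\dd\,\J F
  \end{align}
  has level $m$ and solves $(1+\Eu-\tfrac12\iota\dd)W=F$.
\end{proposition}

\begin{proof}
  The operator $1+\Eu-\frac12\iota\dd$ sends $\J F$ to $F-\frac12\iota\dd\J F$. By Lemma~\ref{lem:cartan} it also equals $\frac12(\Eu+\dd\iota)$. Since $\iota^2=0$, it sends the second summand of \eqref{eq:W} to $\frac12\Eu\iota\J\dd\J F=\frac12\iota\dd\J F$.
\end{proof}

\section{Left bracketings}
\label{sec:left}

\begin{theorem}\label{thm:basis}
  For every $d$ and every $n\ge2$, the elements $\la(\w i_1\cdots\w i_n)$ with $\w i_1<\w i_2$ form a basis of $\sA_n$.
\end{theorem}

The proof splits off one letter at a time.

\begin{lemma}\label{lem:step}
  Let $n\ge3$, let $F$ be a two-form of level $n-2$, and let $\phi=\sum F_{ij}\w{ij}$. With $W$ as in \eqref{eq:W}, put
  \begin{align}\label{eq:H}
    H^l_{ij}:=\tfrac12(\dd W)_{lij}-\partial_lW_{ij}
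    =\tfrac12\big(\partial_iW_{jl}+\partial_jW_{li}-\partial_lW_{ij}\big).
  \end{align}
  Then each $H^l$ is a two-form of level $n-3$, and the elements $\phi_l:=\sum_{i,j}H^l_{ij}\w{ij}$ satisfy
  \begin{align*}
    \phi=\sum_l\area(\phi_l,\w l).
  \end{align*}
\end{lemma}

\begin{proof}
  The first claim is clear. Let $\psi:=\sum_k\area(\phi_k,\w k)$. Two applications of \eqref{eq:rules} give
  \begin{align*}
    \partial_j\psi=\phi_j-\sum_kx_k\partial_j\phi_k,\qquad
    \partial_i\partial_j\psi=\partial_i\phi_j-\partial_j\phi_i-\sum_kx_kH^k_{ij}.
  \end{align*}
  By Proposition~\ref{prop:W}, $\sum_kx_kH^k=\frac12\iota\dd W-\Eu W=W-F$. Therefore
  \begin{align*}
    \partial_l\partial_i\partial_j\psi=H^j_{li}+H^i_{jl}-\partial_lW_{ij}+\partial_lF_{ij}.
  \end{align*}
  The first two terms add up to $(\dd W)_{lij}-\partial_jW_{li}-\partial_iW_{jl}=\partial_lW_{ij}$. So $\partial_l\partial_i\partial_j\psi=\partial_l\partial_i\partial_j\phi$ for all $l,i,j$. An element $u$ of level $n\ge3$ equals $\sum(\partial_l\partial_i\partial_ju)\,\w{lij}$, and hence $\psi=\phi$.
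\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
  The given elements span $\sA_2$. By \eqref{eq:DIM}, Lemma~\ref{lem:step} and induction, they span $\sA_n$. Their number is $\binom d2d^{n-2}$, which is $\dim\sA_n$ by \eqref{eq:DIM}.
\end{proof}

\begin{example}
  For $\phi=\w1(\w{23}-\w{32})$ we find $W_{23}=\w1$, $W_{31}=\frac12\w2$, $W_{12}=\frac12\w3$, and so
  \begin{align*}
    \w1(\w{23}-\w{32})=\tfrac12\la(\w{123})+\tfrac12\la(\w{312}).
  \end{align*}
  For $d=2$ there are no nonzero three-forms and $W=\J F$. From $\J\,\w{12}=\frac23\w{12}-\frac13\w{21}$ and $\J\,\w i=\frac12\w i$ we get $\w{12}(\w{12}-\w{21})=\frac13\la(\w{1212})-\frac16\la(\w{1221})$, in agreement with \cite[Example 6.4]{DLPR}.
\end{example}

\subsection{Size of the coefficients}

\begin{theorem}\label{thm:size}
  For every $n\ge2$ there are numbers $c_\sigma$, indexed by the permutations of $\{1,\dots,n\}$, such that $\sum_\sigma|c_\sigma|\le378^{n-2}$ and, for all $d$ and all letters $\w i_1,\dots,\w i_n$,
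  \begin{align*}
    \w i_1\cdots\w i_{n-2}(\w i_{n-1}\w i_n-\w i_n\w i_{n-1})=\sum_\sigma c_\sigma\,\la(\w i_{\sigma(1)}\cdots\w i_{\sigma(n)}).
  \end{align*}
\end{theorem}

We need a norm in which the step $F\mapsto H^l$ is bounded independently of the level. Give $\Cx^d$ the $\ell^1$ norm. For a nonconstant piecewise linear path $\gamma$ in $\Cx^d$ from $0$ to $y$, put
\begin{align*}
  \varrho(\gamma):=\operatorname{length}(\gamma)+2|y| .
\end{align*}
Its signature is the product of the exponentials of its increments. For $u\in T_m(\R^d)$ define
\begin{align*}
  \|u\|:=\sup_\gamma\frac{m!\,|\langle u,S(\gamma)\rangle|}{\varrho(\gamma)^m}.
\end{align*}
The norm of a form is the largest norm of an entry. Write $|u|_\infty$ for the largest absolute value of a coefficient of $u$.

\begin{lemma}\label{lem:norms}
  For an element $u$ and a form $\omega$, both of level $m$,
  \begin{align*}
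    \|u\|\le|u|_\infty,\qquad\|\partial_iu\|\le9\|u\|,\qquad\|\J u\|\le\|u\|,\qquad\|\iota\J\omega\|\le\|\omega\| .
  \end{align*}
  The first inequality is an equality for $m=0$.
\end{lemma}

\begin{proof}
  Level $m$ of $S(\gamma)$ has $\ell^1$ norm at most $\operatorname{length}(\gamma)^m/m!$, and level $0$ is $e$. This gives the claims about $|u|_\infty$.

  Fix $\gamma$ and write $\varrho=\varrho(\gamma)$. Appending the increment $z\w i$ raises $\varrho$ by at most $3|z|$. So the polynomial $z\mapsto\langle u,S(\gamma)\exp(z\w i)\rangle$ is bounded by $\|u\|(\varrho+3|z|)^m/m!$. Its derivative at zero is $\langle\partial_iu,S(\gamma)\rangle$. For $m\ge1$, Cauchy's estimate on the circle $|z|=\varrho/(3m)$ bounds this derivative by
  \begin{align*}
    3\Big(1+\frac1m\Big)^m\|u\|\frac{\varrho^{m-1}}{(m-1)!}\le9\|u\|\frac{\varrho^{m-1}}{(m-1)!}.
  \end{align*}

  Appending the increment $-sy$, with $0\le s\le1$, changes $\varrho$ to $\varrho-s|y|$. By Lemma~\ref{lem:J} this gives $\|\J u\|\le\|u\|$. It also shows that each entry of $\iota\J\omega$, paired with $S(\gamma)$, has absolute value at most
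  \begin{align*}
    \|\omega\|\,|y|\int_0^1\frac{(\varrho-s|y|)^m}{m!}\,ds&\le\|\omega\|\frac{\varrho^{m+1}}{(m+1)!}.\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
  By Lemma~\ref{lem:norms}, the forms in \eqref{eq:W} and \eqref{eq:H} satisfy $\|W\|\le(1+27)\|F\|$ and $\|H^l\|\le\frac{27}2\|W\|\le378\|F\|$.

  Take $d=n$. Given $u\in T_n(\R^n)$, start from $F_{ij}=\partial_i\partial_ju-\partial_j\partial_iu$ and apply Lemma~\ref{lem:step} $n-2$ times, splitting off $\w l_n,\dots,\w l_3$ in turn. We arrive at two-forms $F^{l_3\dots l_n}$ of level zero, whose entries we regard as numbers. Put
  \begin{align*}
    \Gamma u:=\tfrac12\sum F^{l_3\dots l_n}_{ij}\,\w{ij}\,\w l_3\cdots\w l_n .
  \end{align*}
  Then $\la(\Gamma u)=\sum F_{ij}\w{ij}$, with $\la$ extended linearly, and $|\Gamma u|_\infty\le378^{n-2}|u|_\infty$.

  The operators used in $\Gamma$ only rearrange letters, within words or between words and indices, and they commute with permutations of the alphabet. So if we identify a permutation $\tau$ with the word $\tau(\w1)\cdots\tau(\w n)$, then $\Gamma\tau=\sum_\sigma c_\sigma\,(\tau\circ\sigma)$ for numbers $c_\sigma$ independent of $\tau$. For $u=\sum_\tau\operatorname{sgn}(c_{\tau^{-1}})\,\tau$, the coefficient of $\w1\cdots\w n$ in $\Gamma u$ is $\sum_\sigma|c_\sigma|$. This proves the bound.

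  The choice $u=\w1\cdots\w n$ gives the stated identity for distinct letters. Substituting letters for letters preserves the half-shuffle, so the identity holds in general.
\end{proof}

\section{Linear generators}
\label{sec:linear}

\begin{theorem}\label{thm:linear}
  Every word $w$ of length $n\ge1$ can be written as
  \begin{align}\label{eq:linear}
    w=\sum_{|c|+|v|=n,\ |v|\ge1}\lambda_{c,v}\;x_c\,\la(v),\qquad\sum|\lambda_{c,v}|\le800^n,
  \end{align}
  where $c$ and $v$ run over words. In particular, $e$ and the left-bracketed areas generate $\TS$ as a module over $\R[x_1,\dots,x_d]$.
\end{theorem}

We use a formula that compares a path with its chord.

\begin{lemma}\label{lem:chord}
  For every word $w$ of length $n$,
  \begin{align}\label{eq:chord}
    w=\frac1{n!}\,x_we+\sum_{w=w'a\,\w{ij}\,b}\frac{|b|+1}{(|ab|+2)!}\sum_{(c,c')}(-1)^{|c'|}\,x_c\Big((x_{c'}w')(\w{ij}-\w{ji})\Big).
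  \end{align}
  Here $w',a,b$ are possibly empty words, $\w i,\w j$ are letters, and $(c,c')$ runs over the $2^{|ab|}$ ways of splitting $ab$ into two complementary subwords.
\end{lemma}

\begin{proof}
  Let $X$ be piecewise linear with $X_0=0$. Write $S_t=S(X)_{0,t}$, $v=\dot X_t$ and $y=X_T-X_t$. As $t$ runs from $0$ to $T$, the series $S_t\exp(y)$ moves from $\exp(X_T)$ to $S_T$. Its derivative is $S_t$ times
  \begin{align*}
    v\exp(y)-\int_0^1\exp(sy)\,v\,\exp((1-s)y)\,ds
    &=\int_0^1(1-r)\exp(ry)\,[v,y]\,\exp((1-r)y)\,dr\\
    &=\sum_{p,q\ge0}\frac{q+1}{(p+q+2)!}\,y^p\,[v,y]\,y^q,
  \end{align*}
  where the first equality is an integration by parts. Pairing with $w$ gives
  \begin{align*}
    \langle w,S_T-\exp(X_T)\rangle=\sum_{w=w'a\,\w{ij}\,b}\frac{|b|+1}{(|ab|+2)!}\int_0^T\langle w',S_t\rangle\prod_{\w l\text{ in }ab}(X^l_T-X^l_t)\;(v^iy^j-v^jy^i)\,dt .
  \end{align*}
  Expand the product. The factors $X^l_T$ leave the integral, and the factors $X^l_t$ are shuffled into $w'$. Since $\int_0^T\langle u,S_t\rangle v^iy^j\,dt=\langle u\w{ij},S_T\rangle$, both sides of \eqref{eq:chord} agree on $S_T$.
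\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  The first term of \eqref{eq:chord} has the required form, with $v$ a letter. For the others, fix $s=|ab|\in\{0,\dots,n-2\}$. The weights $(|b|+1)/(s+2)!$ add up to $1/(2\cdot s!)$. If $|c'|=r$, then $x_{c'}w'$ is a sum of $r!\binom{|w'|+r}{r}\le r!\,2^{n-2}$ words. Moreover $\sum_r\binom srr!\le3\cdot s!$.

  So the sum in \eqref{eq:chord} is a combination of terms $x_c(u(\w{ij}-\w{ji}))$, with $u$ a word, of total absolute weight at most $\frac32(n-1)2^{n-2}$. Apply Theorem~\ref{thm:size} to each. The total becomes at most $1+\frac32(n-1)756^{n-2}\le800^n$.
\end{proof}

\begin{remark}
  For $d=2$, the module $T(\R^2)$ is free, with basis $e$ and the elements $\la(\w{12}v)$. Indeed, these elements generate it, and the dimensions match on each level because $(1-t)^{-2}\big(1+t^2/(1-2t)\big)=(1-2t)^{-1}$.
\end{remark}

The next result describes the sums of shuffle powers of $\sA$ that appear in the second problem of \cite[Section 7.1]{DLPR}. For $v\in\R^d$ put $\partial_v=\sum v_i\partial_i$.

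\begin{proposition}
  For every $m\ge1$,
  \begin{align*}
    \R e+\sum_{|c|<m}x_c\,\sA\;=\;\R e+\sA+\dots+\sA^{\shuffle m}\;=\;\{u:\partial_v^{m+1}u=0\text{ for all }v\in\R^d\}.
  \end{align*}
  This space does not contain the word $\w1\cdots\w1$ of length $m+1$, so it is never all of $\TS$.
\end{proposition}

\begin{proof}
  The first space lies in the second. The second lies in the third because $\partial_v$ is a derivation and $\partial_v^2\sA=0$. Let $u$ be in the third and write
  \begin{align*}
    \partial_v^mu=p_e(v)\,e+\sum_{w,l}p_{w,l}(v)\,w\w l,
  \end{align*}
  with homogeneous polynomials of degree $m$. Then $\sum_lv_lp_{w,l}=0$. By Euler's identity, $p_{w,l}=\sum_jq_{w,lj}v_j$ with $q_{w,lj}:=\frac1{m+1}(\partial p_{w,l}/\partial v_j-\partial p_{w,j}/\partial v_l)$. The element
  \begin{align*}
    u':=\frac1{m!}\Big(p_e(x)e+\sum_w\sum_{l<j}q_{w,lj}(x)\big(w(\w{lj}-\w{jl})\big)\Big)
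  \end{align*}
  lies in the first space, and $\partial_v^m(u-u')=0$ by the Leibniz rule. If $m=1$, then $u-u'\in\R e$. Otherwise conclude by induction.
\end{proof}

\section{Areas of semimartingales}
\label{sec:semi}

Let $(X_t)_{0\le t\le T}$ be a continuous process in $\R^d$ with $X_0=0$. We assume throughout:
\begin{enumerate}
  \item[(M)] In some filtration $X$ is a semimartingale, with finite variation part $B$, and the random variable $\Xi:=\tr[X]_T+\int_0^T|dB|$ satisfies $\E\exp(\epsilon\Xi)<\infty$ for some $\epsilon>0$.
\end{enumerate}
We work in the usual augmentation $(\cF_t)$ of the natural filtration of $X$, in which $X$ is again a semimartingale (Lemma~\ref{lem:moments}). Write $Q:=\tr[X]$, and let $S_t$ be the Stratonovich signature over $[0,t]$. Let $\zeta\le T$ be the first time after which $X$ stays constant.

The signature records neither the parametrization nor tree-like pieces. To draw conclusions about $X$ from it, we use a second hypothesis:
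\begin{enumerate}
  \item[(I)] There is a Borel function $\theta:G\to\R$ such that, almost surely, $\theta(S_t)=t$ for all $t\le\zeta$.
\end{enumerate}
This holds trivially if time is one of the coordinates. By Lemma~\ref{lem:clock} it holds for Brownian motion in dimension $d\ge2$. By the same lemma it holds after a time change whenever $X$ is \textbf{tree-reduced}, meaning that almost surely $S_s=S_t$ only if $X$ is constant on $[s,t]$.

\begin{theorem}\label{thm:annihilator}
  Assume \textup{(M)} and \textup{(I)}. Let $Z\in L^q(\cF_T)$ for some $q>1$, and let $D$ be the c\`adl\`ag version of
  \begin{align*}
    D_t:=\E\big[Z\,(X_T-X_t)\,\big|\,\cF_t\big].
  \end{align*}
  Then $\E[Z\langle\phi,S_T\rangle]=0$ for all $\phi\in\sA$ if and only if $\E[ZX_T]=0$ and the processes
  \begin{align}\label{eq:N}
    N^{ij}_t:=\int_0^t\big(D^j_{s-}\,dX^i_s-D^i_{s-}\,dX^j_s\big)+[X^i,D^j]_t-[X^j,D^i]_t
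  \end{align}
  vanish identically for all $i,j$. The ``if'' part does not need \textup{(I)}.
\end{theorem}

\begin{remark}
  The integrals in \eqref{eq:N} are It\^o integrals. The process $N$ is the limit of the backward Riemann sums $\sum_k(X_{t_{k+1}}-X_{t_k})\wedge D_{t_{k+1}}$. So $N=0$ says that $X$ moves parallel to $D$.
\end{remark}

We quote four facts. Here \emph{rough path} means weakly geometric rough path of finite $\frac52$-variation. Let $G_\infty\subset G$ be the Borel subgroup of series with infinite radius of convergence. For square matrices $A=(A_1,\dots,A_d)$, the map
\begin{align*}
  U_A(g):=\sum_{w=\w i_1\cdots\w i_n}\langle w,g\rangle A_{i_1}\cdots A_{i_n}
\end{align*}
is multiplicative on $G_\infty$. It takes unitary values if the $A_i$ are skew-Hermitian.
\begin{enumerate}[(F1)]
  \item Signatures of rough paths lie in $G_\infty$. Almost surely $t\mapsto S_t$ is the signature path of a rough path, and $U_A(S_t)$ solves $dU=\sum_iUA_i\circ dX^i$ \cite[Chapters 9, 14 and 17]{FV}.
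  \item If two rough paths have the same signature, and both have injective signature paths, then they differ by a reparametrization \cite[Theorem 1.1 and Lemma 4.6]{BGLY}.
  \item The maps $U_A$ with skew-Hermitian $A_i$ separate the points of $G_\infty$ \cite[Theorem 4.8]{CL}.
  \item Let $\pi$ be a Borel map between standard Borel spaces. The image of a Borel set is universally measurable, and it is Borel if $\pi$ is injective. A bounded Borel function that is constant on the fibres of $\pi$ is a bounded Borel function of $\pi$. See \cite[Sections 14, 15 and 21]{Kec}; the last statement follows from Lusin's separation theorem.
\end{enumerate}
To use (F4), we realize $X$ on $C([0,T],\R^d)$. We restrict to a Borel set $\Omega_0$ of full measure on which all almost sure statements below hold and on which $S$ and $Q$ are Borel.

\subsection{An integration by parts}

Fix $i,j$. Write $a\wedge b=a^ib^j-a^jb^i$, $[a\wedge b]=[a^i,b^j]-[a^j,b^i]$ and $N=N^{ij}$. The process $N$ is a continuous semimartingale. Let $V$ be its finite variation part.

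\begin{lemma}\label{lem:parts}
  The total variations of $V$ and $[X^k,N]$ lie in $L^r$ for $1\le r<q$. For every $u\in\TS$,
  \begin{align}\label{eq:parts}
    \E\big[Z\langle u(\w{ij}-\w{ji}),S_T\rangle\big]
    =\E\int_0^T\langle u,S_t\rangle\,dV_t+\frac12\sum_k\E\int_0^T\langle\partial_ku,S_t\rangle\,d[X^k,N]_t .
  \end{align}
\end{lemma}

\begin{proof}
  Put $Z_t=\E[Z|\cF_t]$ and $M_t=\E[ZX_T|\cF_t]$, so that $D_t=M_t-Z_tX_t$. The suprema of these two martingales, and the square roots of their brackets, lie in $L^r$ for $r<q$. The corresponding quantities for $X$ and $S$ have all moments by Lemma~\ref{lem:moments}. The inequalities of H\"older, Kunita--Watanabe and Burkholder--Davis--Gundy now give the first claim. They also show that the local martingales below are martingales.

  Let $F_t=\langle u,S_t\rangle$ and $P=\int F\circ dX$, that is,
  \begin{align}\label{eq:P}
    dP=F\,dX+\frac12\sum_k\langle\partial_ku,S_t\rangle\,d[X^k,X].
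  \end{align}
  By symmetry of the bracket, $[P\wedge X]=0$. So $\Phi_t:=\langle u(\w{ij}-\w{ji}),S_t\rangle$ is the It\^o integral $\int_0^tP\wedge dX$, and $\Psi:=\Phi-P\wedge X$ satisfies $d\Psi=-dP\wedge X$.

  The process $Z_t\Psi_t+P_t\wedge M_t$ starts at zero and ends at $Z\Phi_T$. Its differential is
  \begin{align*}
    \Psi\,dZ+P\wedge dM+dP\wedge D_-+F\big(d[X\wedge M]-d[X,Z]\wedge X\big).
  \end{align*}
  The last parenthesis equals $d[X\wedge D]$. Inserting \eqref{eq:P}, and using $d[X^k,N]=d[X^k,X]\wedge D_-$, we can rewrite the differential as
  \begin{align*}
    \Psi\,dZ+P\wedge dM+F\,dN+\frac12\sum_k\langle\partial_ku,S_t\rangle\,d[X^k,N].
  \end{align*}
  Integrate and take expectations.
\end{proof}

\subsection{Separating the two terms}

Suppose the left side of \eqref{eq:parts} vanishes for all $u$. The right side then says that a certain vector measure on $G_\infty$ has a measure as its divergence. In a finite-dimensional space there are many such vector measures, and all are superpositions of rectifiable curves \cite{Smi}. We show that ours lives on a set along which no such curve can run.

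\begin{definition}
  A set $R\subset G_\infty$ is \textbf{transversal} if, for distinct $g,g'\in R$, the element $g^{-1}g'$ is never the signature of a path of finite length.
\end{definition}

\begin{lemma}\label{lem:ends}
  Under \textup{(M)} and \textup{(I)}, the following set is transversal:
  \begin{align*}
    R_X:=\big\{S_t(\omega):\ \omega\in\Omega_0,\ 0<t\le\zeta(\omega),\ Q_s(\omega)<Q_t(\omega)\text{ for all }s<t\big\}.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $g=S_t(\omega)$ and $g'=S_{t'}(\omega')$ be distinct points of $R_X$. By (I), the signature paths leading from $e$ to them are injective. Call these arcs $\alpha$ and $\alpha'$. Almost surely $X$ has infinite length on every interval on which $Q$ is not constant. So the first level of every nontrivial final piece of $\alpha$ or $\alpha'$ has infinite length.

  If a point lies on both arcs, they agree up to that point by (F2). So $\alpha\cap\alpha'$ is a common initial arc, ending at some $h$. Go backwards along $\alpha$ from $g$ to $h$, then forwards along $\alpha'$ to $g'$, and multiply on the left by $g^{-1}$. This is an injective signature path from $e$ to $g^{-1}g'$. Its first level has infinite length, because $h$ differs from at least one of $g,g'$.

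  If $g^{-1}g'$ were the signature of a path of finite length, there would be a shortest such path \cite{HL}. At unit speed its signature path is injective, since otherwise a piece could be cut out. This contradicts (F2).
\end{proof}

\begin{proposition}\label{prop:transversal}
  Let $\beta,c_1,\dots,c_d$ be finite signed Borel measures on $G_\infty$ such that
  \begin{align}\label{eq:unitary}
    \int U_A\,d\beta+\sum_k\int U_AA_k\,dc_k=0
  \end{align}
  for all tuples $A$ of skew-Hermitian matrices. If the $c_k$ are concentrated on a transversal Borel set $R$, then all $c_k$ and $\beta$ vanish.
\end{proposition}

\begin{proof}
  \textbf{Passing to a compact group.} By (F3) and continuity in $A$, there is a sequence $A^{(1)},A^{(2)},\dots$ of skew-Hermitian tuples whose developments separate points. Let $K$ be the product of the corresponding unitary groups. Let $K_n\subset K$ be the product of the first $n$ factors, and $\pi_n$ the projection onto it. The developments together form an injective Borel homomorphism $U:G_\infty\to K$. By (F4) we may use it to regard all measures as measures on $K$. Unless there is nothing to prove, we normalize $\mu:=|\beta|+\sum|c_k|$ to have mass one.

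  Let $\xi_k$ be the left-invariant vector field on $K_n$ given by $(A_k^{(1)},\dots,A_k^{(n)})$. Apply \eqref{eq:unitary} to tensor products of the first $n$ developments and their complex conjugates. We obtain
  \begin{align}\label{eq:weak}
    \int f\,d\beta+\sum_k\int\xi_kf\,dc_k=0
  \end{align}
  for every polynomial $f$ in the matrix entries on $K_n$ and their conjugates. By the Weierstrass theorem in $C^1$, it holds for all smooth $f$ on $K_n$.

  \textbf{Smoothing.} Choose smooth, strictly positive probability densities $\eta_n$ on $K_n$ that converge weakly in $K$ to the point mass at the identity. Project $\mu,\beta,c_k$ to $K_n$ and convolve on the left with $\eta_n$. This gives smooth densities $\mu_n,\beta_n,c_{k,n}$ with respect to Haar measure, with $\mu_n>0$ and $|\beta_n|+\sum_k|c_{k,n}|\le\mu_n$. Left translations commute with the $\xi_k$, so \eqref{eq:weak} is preserved. It says that $\sum_k\xi_kc_{k,n}=\beta_n$.

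  Hence the vector field $\sum_k(c_{k,n}/\mu_n)\xi_k$ has divergence $\beta_n/\mu_n\in[-1,1]$ with respect to the measure $\mu_n$. Let $(y_t)_{0\le t\le1}$ be its flow line, started from a random point with law $\mu_n$. By Liouville's formula, the density of $y_t$ with respect to $\mu_n$ lies between $\exp(-t)$ and $\exp(t)$. Put
  \begin{align*}
    \gamma^k_t:=\int_0^t(c_{k,n}/\mu_n)(y_s)\,ds .
  \end{align*}
  Then $\gamma$ is $1$-Lipschitz and $y_t=y_0\,\pi_nU(S(\gamma)_{0,t})$. For continuous $h$ and $0<\tau\le1$, the density bound gives
  \begin{align}\label{eq:flow}
    \Big|\frac1\tau\,\E\int_0^\tau h(y_t)\,d\gamma^k_t-\int h\,c_{k,n}\Big|\le(\exp(\tau)-1)\sup|h| .
  \end{align}

  \textbf{Taking the limit.} The pairs $(y_0,\gamma)$ range over a fixed compact metric space, the product of $K$ and the $1$-Lipschitz paths from $0$ with the uniform topology. So their laws converge along a subsequence. From now on let $(y_0,\gamma)$ have the limit law, and put $y_t:=y_0\,U(S(\gamma)_{0,t})$.

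  Let $h\in C(K)$ depend on finitely many factors. Then $\int_0^\tau h(y_t)\,d\gamma^k_t$ is a continuous function of $(y_0,\gamma)$, and $\int h\,c_{k,n}\to\int h\,dc_k$. So \eqref{eq:flow} holds in the limit, with $c_k$ in place of $c_{k,n}$. Such $h$ are dense in $C(K)$. Therefore the measure
  \begin{align*}
    c_k^\tau(E):=\frac1\tau\,\E\int_0^\tau\mathbf 1_E(y_t)\,d\gamma^k_t
  \end{align*}
  differs from $c_k$ by at most $\exp(\tau)-1$ in total variation.

  \textbf{Using transversality.} Suppose that $y_s=U(g)$ and $y_t=U(g')$ with $s<t$ and $g,g'\in R$. Since $U$ is injective, $g^{-1}g'=S(\gamma)_{s,t}$. So $g=g'$, and hence $\gamma_s=\gamma_t$. Thus $\gamma$ is constant on the set $\{t:y_t\in U(R)\}$, and its derivative vanishes almost everywhere on that set. It follows that $|c_k^\tau|(U(R))=0$. As $c_k$ is concentrated on $U(R)$, its total variation is at most $\exp(\tau)-1$. Letting $\tau\to0$ gives $c_k=0$. Now $\beta=0$ by \eqref{eq:weak}.
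\end{proof}

\subsection{From measures to paths}

\begin{lemma}\label{lem:pathwise}
  Assume \textup{(M)} and \textup{(I)}. Let $C$ be a continuous adapted process of integrable variation, with $C_0=0$, that is constant on $[\zeta,T]$. If $\E\int_0^Tf(S_t)\,dC_t=0$ for all bounded Borel $f$, then $C=0$.
\end{lemma}

\begin{proof}
  The function $\zeta=\theta(S_T)$ is Borel on $\Omega_0$. Consider the map $(t,\omega)\mapsto S_t(\omega)$ on the Borel set $\{\omega\in\Omega_0,\ t\le\zeta(\omega)\}$. Suppose that $S_t(\omega)=S_{t'}(\omega')$. Then $t=t'$ by (I). By (F2) the two signature paths trace the same arc, and by (I) they pass each of its points at the same time. So $\omega$ and $\omega'$ agree on $[0,t]$.

  Let $h$ be a bounded Borel function of the path up to time $s$. We have shown that $h(\omega)\mathbf 1_{t>s}$ is constant on the fibres of our map. By (F4) it equals $f(S_t(\omega))$ for a bounded Borel $f$. Hence $\E[h\,(C_T-C_s)]=0$. Approaching $s$ from the right extends this to all bounded $\cF_s$-measurable $h$. So $C$ is a continuous martingale of finite variation, and it vanishes.
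\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annihilator}]
  The letters give the condition $\E[ZX_T]=0$. By \eqref{eq:DIM}, the rest of $\sA$ is spanned by the elements $u(\w{ij}-\w{ji})$. If $N^{ij}=0$, then $Z$ is orthogonal to these by Lemma~\ref{lem:parts}.

  Conversely, fix $i,j$ and suppose that \eqref{eq:parts} vanishes for all $u$. Define finite signed measures on $G_\infty$ by
  \begin{align*}
    \int f\,d\beta:=\E\int_0^Tf(S_t)\,dV_t,\qquad\int f\,dc_k:=\frac12\,\E\int_0^Tf(S_t)\,d[X^k,N]_t .
  \end{align*}
  For a skew-Hermitian tuple $A$, consider
  \begin{align*}
    \chi(z):=\int U_{zA}\,d\beta+z\sum_k\int U_{zA}A_k\,dc_k .
  \end{align*}
  For each $g$, the function $z\mapsto U_{zA}(g)$ is entire. By Lemmas~\ref{lem:parts} and~\ref{lem:moments} and H\"older's inequality, its norm in $L^1(|\beta|+\sum|c_k|)$ is bounded on a connected open neighbourhood of $\R$ in $\Cx$. The mean value inequality then supplies an integrable majorant on small discs. So $\chi$ is holomorphic on that neighbourhood and may be differentiated under the integral sign. Its $n$-th Taylor coefficient at zero is
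  \begin{align*}
    \sum_{w=\w i_1\cdots\w i_n}A_{i_1}\cdots A_{i_n}\Big(\int\langle w,g\rangle\,d\beta(g)+\sum_k\int\langle\partial_kw,g\rangle\,dc_k(g)\Big)=0 .
  \end{align*}
  Hence $\chi(1)=0$, which is \eqref{eq:unitary}.

  The measure $d[X^k,N]$ is absolutely continuous with respect to $dQ$. For $dQ$-almost every $t$ we have $0<t\le\zeta$ and $Q_s<Q_t$ for all $s<t$. So the $c_k$ are concentrated on $R_X$, and by (F4) on a Borel subset of it. Lemma~\ref{lem:ends} and Proposition~\ref{prop:transversal} give $\beta=0$ and $c_k=0$.

  On $[\zeta,T]$, the process $Q$ and both parts of the decomposition of $X$ are constant, and hence so are $V$ and $[X^k,N]$. By Lemma~\ref{lem:pathwise}, $V=0$ and $[X^k,N]=0$ for all $k$. Then also
  \begin{align*}
    [N,N]=\int D^j_-\,d[X^i,N]-\int D^i_-\,d[X^j,N]=0,
  \end{align*}
  and so $N=0$.
\end{proof}

\section{Applications}
\label{sec:applications}

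\subsection{Piecewise linear paths: the two stages}

Collect the left-bracketed areas of a path in the series $Y_t:=e+\sum_{w\ne e}\langle\la(w),S(X)_{0,t}\rangle\,w$. Their recursive definition amounts to one linear equation in $\TC$,
\begin{align*}
  dY_t\,(e+X_t)=Y_t\,dX_t .
\end{align*}
Along a straight segment starting at time $s$, its solution is $Y_t=Y_s(e+X_t)(e+X_s)^{-1}$. For the polygon with vertices $0=p_0,p_1,\dots,p_m$, the first stage is therefore the evaluation of
\begin{align*}
  Y_T=(e+p_1)(e+p_0)^{-1}\,(e+p_2)(e+p_1)^{-1}\cdots(e+p_m)(e+p_{m-1})^{-1}.
\end{align*}
By Theorem~\ref{thm:basis}, every area of areas is a linear function of this rational series.

The second stage is \eqref{eq:linear}. Suppose the coefficients of $Y_T$ up to level $n$, and their measured values, lie in $[-1,1]$ and differ by at most $\delta$. Each term of \eqref{eq:linear} has at most $n$ factors. So every signature coefficient of level $n$ is recovered with error at most $n\,800^n\delta$, for any dimension and any number of vertices.

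\subsection{Linear approximation}

For a process satisfying (M) and for $1\le p<\infty$, let $\sA^p(X)$ be the closed linear span in $L^p(\cF_T)$ of the random variables $\langle\la(w),S_T\rangle$. By Theorem~\ref{thm:basis} it contains all areas of areas, so Theorem~\ref{thm:annihilator} describes its annihilator. Put $a:=d[X]/dQ$. If all $N^{ij}$ vanish, then taking brackets with $X^k$ gives, almost surely,
\begin{align}\label{eq:rows}
  a_t^{ki}D^j_{t-}=a_t^{kj}D^i_{t-}\qquad\text{for all $i,j,k$ and $dQ$-almost every $t$.}
\end{align}

\begin{corollary}\label{cor:time}
  Assume \textup{(M)} and $X^1_t=t$. Suppose that almost surely $Q_t<Q_T$ for all $t<T$. Then $\sA^p(X)=L^p(\cF_T)$ for $1\le p<\infty$.
\end{corollary}

\begin{remark}
  Some noise is necessary. On straight lines all areas of level at least two vanish, so the areas yield only linear functions of the increment.
\end{remark}

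\begin{proof}[Proof of Corollary~\ref{cor:time}]
  Hypothesis (I) holds with $\theta(g)=\langle\w1,g\rangle$. Let $Z$ be an element of the dual of $L^p$ that annihilates $\sA^p(X)$, and put $Z_t=\E[Z|\cF_t]$. Then $D^1_t=(T-t)Z_t$ and $a^{k1}=0$. Take $i=1$ and $j=k$ in \eqref{eq:rows}, and sum over $k$. Since $\tr a=1$, we get $Z_{t-}=0$ for $dQ$-almost every $t$, and so for times $t<T$ arbitrarily close to $T$. Thus $Z_{T-}=0$. As $X$ is continuous, $\cF_{T-}=\cF_T$, and $Z=0$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\subsection{Martingales}

\begin{definition}
  The process $X$ is \textbf{nowhere one-dimensional} if, almost surely, every nontrivial subinterval of $[0,\zeta]$ contains a set of positive $dQ$-measure on which $a$ has rank at least two.
\end{definition}

Such a process is tree-reduced (Lemma~\ref{lem:clock}), so for it (I) only concerns the choice of clock.

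\begin{corollary}\label{cor:martingale}
  Let $X$ satisfy \textup{(M)} and \textup{(I)} and be nowhere one-dimensional.
  \begin{enumerate}[(i)]
    \item For $1\le p<\infty$, the space $\sA^p(X)$ is the closed linear span of the elementary stochastic integrals $h\,(X^i_T-X^i_t)$, with $h$ bounded and $\cF_t$-measurable.
    \item The process $X$ is an $(\cF_t)$-martingale if and only if $\E\langle\la(w),S_T\rangle=0$ for all nonempty words $w$.
    \item The equivalence in \textup{(ii)} also holds under every probability measure with a density in $L^q(\cF_T)$ for some $q>1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  We show that $Z\in L^q(\cF_T)$ annihilates the areas if and only if $D=0$. If $D=0$, then $\E[ZX_T]=\E D_0=0$ and $N^{ij}=0$, so Theorem~\ref{thm:annihilator} applies.

  Conversely, let $Z$ annihilate the areas. By \eqref{eq:rows}, if $D_{t-}\ne0$ then all rows of $a_t$ are multiples of it, for $dQ$-almost every $t$. So $D_{t-}=0$ on a dense subset of $[0,\zeta]$ whenever $\zeta>0$. By right-continuity, $D=0$ on $[0,\zeta)$. Moreover $\{\zeta<t\}=\{\theta(S_t)<t\}$, so $\zeta$ is a stopping time. Since $X_T=X_t$ on $\{\zeta\le t\}$, we have $D_t=0$ there as well.

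  The condition $D=0$ says exactly that $Z$ annihilates the elementary integrals. This gives (i) by the Hahn--Banach theorem. If $Z$ is a probability density, the same condition says that $X$ is a martingale under the corresponding measure. This gives (ii) and (iii).
\end{proof}

\begin{corollary}\label{cor:wiener}
  Let $X$ be a Brownian motion in $\R^d$, $d\ge2$, and let $1\le p<\infty$. Then $\sA^p(X)$ consists of all centred random variables in $L^p(\cF_T)$.
\end{corollary}

\begin{proof}
  Hypothesis (I) holds by Lemma~\ref{lem:clock}. By the previous proof, $Z$ annihilates the areas exactly when $\E[Z|\cF_t]X_t$ is a martingale. Write $\E[Z|\cF_t]=\E Z+\int_0^tH\cdot dX$. The condition becomes $H=0$, so the annihilator consists of the constants.
\end{proof}

Without the condition on the rank, there are many more processes whose areas have mean zero.

\begin{corollary}\label{cor:pursuit}
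  Assume \textup{(M)} and \textup{(I)}, and put $M_t:=\E[X_T|\cF_t]$. All areas of $X$ have mean zero at time $T$ if and only if $M$ is centred and $X$ \textbf{pursues} $M$, in the sense that
  \begin{align*}
    dX_t\wedge(M_{t-}-X_t)+d[X\wedge M]_t=0 .
  \end{align*}
  If $X$ has finite length, this means that its direction at time $t$ is parallel to $M_t-X_t$, almost everywhere with respect to arc length on the set where $M_t\ne X_t$.
\end{corollary}

\begin{proof}
  Take $Z=1$ in Theorem~\ref{thm:annihilator}. Then $D=M-X$ and $[X\wedge D]=[X\wedge M]$. If $X$ has finite length, the bracket vanishes, and the countably many jump times of $M$ carry no arc length.
\end{proof}

\begin{example}
  Sufficiency does not need (I). It covers the two examples of \cite{DLPR}, under (M): a continuous martingale has $M=X$, and a linearly interpolated discrete martingale always heads for its next vertex, which is $M_t$.

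  For an example of a different kind, let $X_t=\int_0^tW_s\,ds$ with $W$ a Brownian motion. Then $M_t-X_t=(T-t)\dot X_t$. So all areas of integrated Brownian motion have mean zero.
\end{example}

\section{Conclusion}

Left-bracketed areas are a basis for all areas. Together with polynomials in the increment they give the signature linearly, with bounds independent of the dimension. For the semimartingales considered above, their closed span is determined by the single equation $N=0$.

\subsection{Open problems}

\begin{enumerate}
  \item What is the best base in Theorem~\ref{thm:linear}? We made no attempt to optimize the number $800$.
  \item Theorem~\ref{thm:annihilator} does not cover semimartingales with tree-like pieces. A path of finite length can first be replaced by its reduced path. Is the reduced path of a general continuous semimartingale again a semimartingale?
  \item Does Corollary~\ref{cor:martingale}(ii) have a version for random rough paths that are not assumed to be semimartingales?
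  \item At what rate do areas of level at most $n$ approximate a smooth Wiener functional?
\end{enumerate}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:moments}
  Assume \textup{(M)}.
  \begin{enumerate}[(i)]
    \item The process $X$ is a continuous $(\cF_t)$-semimartingale. The total variation of its finite variation part, $Q_T$, and $\sup_t|\langle u,S_t\rangle|$ for $u\in\TS$ have moments of all orders.
    \item For every skew-Hermitian tuple $A$ and every $r<\infty$, there is $\delta>0$ such that $\sup_t|U_{zA}(S_t)|$ is bounded in $L^r$ on the connected open set $\{z\in\Cx:|\operatorname{Im}z|(1+|z|)<\delta\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $B'$ be the dual predictable projection of $B$ onto $(\cF_t)$. Its total variation has all moments, since that of $B$ does \cite[Chapter VI]{DM}. The process $X-B'$ is a predictable $(\cF_t)$-martingale, and hence continuous. Brackets and Stratonovich integrals are limits of Riemann sums, so they are the same in both filtrations. The bound on the signature follows by induction on the level from the Burkholder--Davis--Gundy inequality.

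  (ii) Work in the filtration of (M). A row $v_t$ of $U_{zA}(S_t)$ never vanishes and solves $dv=z\sum_kvA_k\circ dX^k$. The functions $b_k(v):=\sqrt{-1}\,vA_kv^*/|v|^2$ are real, smooth and homogeneous of degree zero, and
  \begin{align*}
    d\log|v|=(\operatorname{Im}z)\sum_kb_k(v)\circ dX^k .
  \end{align*}
  With constants $C$ depending only on $A$, we have $|b_k|\le C$ and $|d[b_k(v),X^k]|\le C|z|\,dQ$. Hence
  \begin{align*}
    \sup_t\log|v_t|\le|\operatorname{Im}z|\Big(\sup_t|L_t|+C(1+|z|)\,\Xi\Big),
  \end{align*}
  where $L$ is a continuous local martingale with $L_0=0$ and $[L]_T\le C\Xi$.

  For real $\lambda$, the stochastic exponential $\mathcal E$ of $4\lambda L$ satisfies $\E\sup_t\mathcal E_t^{1/2}\le2$, by the maximal inequality for positive supermartingales. Since $\exp(\lambda L)=\mathcal E^{1/4}\exp(2\lambda^2[L])$, the Cauchy--Schwarz inequality gives
  \begin{align*}
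    \E\sup_t\exp(\lambda L_t)\le\big(2\,\E\exp(4\lambda^2C\,\Xi)\big)^{1/2}.
  \end{align*}
  The claim follows from (M) and one more use of Cauchy--Schwarz.
\end{proof}

The proof of part (ii) of the next lemma uses a hyperbolic development at large scale, an idea from \cite{HL}. The polar form of the equation is as in \cite{BG}.

\begin{lemma}\label{lem:clock}
  Assume \textup{(M)}.
  \begin{enumerate}[(i)]
    \item If $X$ is tree-reduced, then a time change of $X$ with the same signature satisfies \textup{(M)} and \textup{(I)}.
    \item If $X$ is nowhere one-dimensional, then almost surely $t\mapsto S_t$ is injective on $[0,\zeta]$.
    \item If $X$ is nowhere one-dimensional and $Q_t=\int_0^{t\wedge\zeta}\sigma(X_s)\,ds$ for a positive continuous function $\sigma$, then $X$ itself satisfies \textup{(I)}.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $\nu_t$ be the supremum of $\sum|X_{t_{k+1}}-X_{t_k}|^3$ over partitions of $[0,t]$, and put $\kappa:=T\nu/(1+\nu)$. This process is continuous, adapted and nondecreasing, and it has the same intervals of constancy as $X$. Change time by $\tau_s:=\inf\{t:\kappa_t>s\}\wedge T$. The new process is a continuous semimartingale with the same $\Xi$, and it becomes constant at time $\kappa_T$. Its signature path $S_{\tau_s}$ is injective on $[0,\kappa_T]$. The quantity $\nu$ does not depend on the parametrization, so by (F2) the value $S_{\tau_s}$ determines $s$. By (F4) it does so through a Borel function.

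  (ii) Fix $i\ne j$ and $\lambda\in\mathbb N$, and solve
  \begin{align*}
    dv=\lambda\,v\begin{pmatrix}1&0\\0&-1\end{pmatrix}\circ dX^i+\lambda\,v\begin{pmatrix}0&1\\1&0\end{pmatrix}\circ dX^j,\qquad v_0=(1,0).
  \end{align*}
  Write $v=\exp(h)(\cos\frac\varphi2,\sin\frac\varphi2)$. Then
  \begin{align*}
    dh=\lambda(\cos\varphi\circ dX^i+\sin\varphi\circ dX^j),\qquad
    d\varphi=2\lambda(-\sin\varphi\circ dX^i+\cos\varphi\circ dX^j).
  \end{align*}
  Let $a'$ be the $2\times2$ block of $a$ with indices $i,j$, and let $n=(-\sin\varphi,\cos\varphi)$. In It\^o form,
  \begin{align*}
    \lambda^{-2}h_t=\lambda^{-1}\int_0^t(\cos\varphi\,dX^i+\sin\varphi\,dX^j)+\int_0^tn\,a'\,n^\top dQ .
  \end{align*}
  Along a sequence $\lambda\to\infty$, the first term on the right tends to zero uniformly in $t$, almost surely. If $S_s=S_t$, then $h_s=h_t$ for all $\lambda$ by (F1). So the smaller eigenvalue of $a'$ vanishes $dQ$-almost everywhere on $[s,t]$. This holds for all $i\ne j$, and $a$ is positive semidefinite, so $a$ has rank at most one almost everywhere on $[s,t]$. For $s<t\le\zeta$ this is excluded.

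  (iii) Almost surely, $Q$ is the uniform limit of the sums of squared increments along the successive times at which $X$ has moved by $2^{-m}$ \cite{Kar}. These sums do not depend on the parametrization. Hence neither does $\int_0^tdQ/\sigma(X)$, which equals $t$ for $t\le\zeta$. By (ii) and (F2), $S_t$ determines $t$, and (F4) gives a Borel function $\theta$.
\end{proof}

\end{document}
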